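\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Decay rates for port-Hamiltonian systems]{The possible decay rates of port-Hamiltonian systems with measurable Hamiltonian densities}
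\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For first-order port-Hamiltonian systems that dissipate strictly at one endpoint, we determine how slowly the energy can decay when the Hamiltonian density is only bounded and measurable. The semigroup always satisfies $\int_1^\infty \|U_tA^{-1}\|^2\,t^{-1}\log t\dd t<\infty$. If waves travel in both directions, then every non-increasing function with this integrability is a lower bound for the decay with some continuous density, already for a vibrating string. Every such function that is also doubling is the exact decay rate of some system. These results come with a complete characterisation of the possible resolvent growth: up to constants, a non-decreasing function $M$ occurs if and only if $\int_1^\infty(\log M(R))^2R^{-3}\dd R<\infty$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The basic stability theorem for port-Hamiltonian systems on an interval says that strict dissipation at one endpoint implies exponential stability, provided the Hamiltonian density $\cH$ is regular enough. This was shown for smooth densities in \cite{VZGM09,JZ12} and for densities of bounded variation in \cite{S22}; see \cite{CZ95,DS22} for the wave equation. For measurable densities, strong stability is characterised in \cite{WZ24}. Exponential stability and quantified strong stability are characterised in \cite{TW26} and \cite{ASVW26}, respectively, under the assumption that an associated family of fundamental solutions is bounded. Kuettler and Waurick \cite{KW26} have recently removed this assumption from the criterion for exponential stability. They also give a system that dissipates strictly at both endpoints and is not exponentially stable, and they leave open the quantified decay of such systems.

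These criteria apply to one density at a time and require knowledge of its fundamental solutions. They do not say what remains of the basic stability theorem when the density is rough, that is, which decay is guaranteed and which rates occur. Let $A$ be the generator and $(U_t)_{t\geq0}$ the semigroup. Gronwall's lemma and \cite{BD08} give $\|U_tA^{-1}\|=O(1/\log t)$. In the other direction, Castro and Zuazua \cite{CZ02} constructed strings with H\"older continuous density for which observability fails with an infinite loss of derivatives. Fanelli and Zuazua \cite{FZ15} related the loss to the modulus of continuity near the Lipschitz class. The examples with prescribed rates in \cite{ASVW26} are of a different kind. They have a constant density, do not dissipate strictly at either endpoint, and realise rates slower than $t^{-1/2}$, in general along a sequence of times.

The present article answers both questions. For every measurable density we prove
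\begin{equation}\label{eq:law}
 \int_1^\infty\|U_tA^{-1}\|^2\,\frac{\log t}{t}\dd t<\infty ,
\end{equation}
so that the decay is always $o(1/\log t)$. If waves travel in both directions, no better general statement exists. Every non-increasing function with the integrability in \eqref{eq:law} is a lower bound for $\|U_tA^{-1}\|$, at all large times, for a suitable continuous density. This is already true for a string whose mass density is uniformly close to a constant. For instance, $(\log t)^{-1}(\log\log t)^{-\beta}$ is the decay rate of a boundary-damped string if and only if $\beta>1/2$. The main theorem is more precise. It identifies, up to constants, all functions that arise as the growth of the resolvent along the imaginary axis, and it assumes nothing about these functions beyond monotonicity.

The proof of \eqref{eq:law} uses approximate energies, as introduced by Colombini, De Giorgi and Spagnolo \cite{CDS79}. We add a corrector, after which the growth of the fundamental solutions is controlled by a square function of $\cH^{-1}$. The converse is a nonlinear relative of Banach's theorem that every square-summable sequence consists of lacunary Fourier coefficients of a continuous function \cite[Chapter XII]{Z59}. As in \cite{CZ02,FZ15,KW26}, we trap waves between two oscillating layers. If the layers for different frequencies are placed side by side, as in those papers, one is led to a summability condition. To reach square-summability, many frequencies have to share the same interval. We keep the density bounded by putting the lacunary sum into an angle of rotation, in the spirit of the complex Riesz products of Salem and Zygmund \cite{SZ47}. The high frequencies then form an exactly periodic medium, which Floquet theory removes without error. Finally, a fixed point argument prescribes the maximum of the resolvent norm in all frequency bands at once.

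Section~\ref{sec:phs} fixes the setting and explains the role of the dissipation condition. Section~\ref{sec:upper} contains the square function estimate. In Section~\ref{sec:cavity} we bound the resolvent from below, independently of the boundary condition. Section~\ref{sec:char} recalls the results we need on quantified stability and states the two characterisations, which are proved in Section~\ref{sec:proof}. Section~\ref{sec:ex} treats the vibrating string and gives examples.

\section{Port-Hamiltonian systems}\label{sec:phs}

Let $d\in\N$, $a<b$, and $P_0=-P_0^*,P_1=P_1^*\in\C^{d\times d}$ with $P_1$ invertible. A \textbf{density} is a measurable function $\cH\colon(a,b)\to\C^{d\times d}$ with self-adjoint values such that $\Lambda^{-1}\leq\cH\leq\Lambda$ almost everywhere for some $\Lambda\geq1$. We always write $K\coloneqq\cH^{-1}$. Let $X$ be $L_2(a,b)^d$ with the scalar product $\langle\cH u,v\rangle_{L_2}$. Put $\Sigma\coloneqq\diag(P_1,-P_1)$ and let $W\in\C^{d\times2d}$ have rank $d$ and satisfy $\langle\Sigma q,q\rangle\leq0$ for $q\in\ker W$. With $\gamma u\coloneqq((\cH u)(b),(\cH u)(a))$, define
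\[
 Au\coloneqq P_1(\cH u)'+P_0\cH u,\qquad \dom(A)\coloneqq\{u\in X;\ \cH u\in H^1(a,b)^d,\ \gamma u\in\ker W\}.
\]
Then $A$ has compact resolvent, generates a contraction semigroup $(U_t)_{t\geq0}$, and
\begin{equation}\label{eq:ibp}
 2\Re\langle Au,u\rangle_X=\langle\Sigma\gamma u,\gamma u\rangle\qquad(u\in\dom(A));
\end{equation}
see \cite[Theorem 7.2.4]{JZ12} and \cite[Section 2]{KW26}. We regard $a,b,P_0,P_1,W$ as fixed and let $\cH$ vary. Writing $q=(q(b),q(a))$ for $q\in\C^{2d}$, strict dissipation at one endpoint means
\begin{equation}\label{eq:D}\tag{D}
 \exists\,\kappa>0,\ x_*\in\{a,b\}\ \ \forall q\in\ker W\colon\quad\langle\Sigma q,q\rangle\leq-\kappa|q(x_*)|^2 .
\end{equation}
If $\ii\R\subseteq\rho(A)$, we put
\[
 M_A(R)\coloneqq\max_{|s|\leq R}\|(\ii s-A)^{-1}\|,\qquad D_A(t)\coloneqq\|U_tA^{-1}\|.
\]
For $s\in\R$, let $\Phi_s$ be the fundamental solution of
\begin{equation}\label{eq:ode}
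 v'=P_1^{-1}(\ii sK-P_0)v
\end{equation}
with $\Phi_s(a)=1_d$, and let $N(s)\coloneqq\max_{x,x'\in[a,b]}\|\Phi_s(x)\Phi_s(x')^{-1}\|\geq1$. The letters $c,C$ denote positive constants that may change from line to line. We write $f\asymp g$ if $cg\leq f\leq Cg$ for all large arguments.

\begin{lemma}\label{lem:normal}
Let $S_0\in\C^{d\times d}$ be invertible and $\tilde a<\tilde b$. There are $c>0$, a matrix $\tilde W$, and a bijection $\cH\mapsto\tilde\cH$ between the densities on $(a,b)$ and on $(\tilde a,\tilde b)$ such that $A$ is unitarily equivalent to $c\tilde A$, where $\tilde A$ has the data $\tilde P_0=0$, $\tilde P_1=S_0^*P_1S_0$, $\tilde W$, $\tilde\cH$. Continuity of the density and \eqref{eq:D} are preserved in both directions.
\end{lemma}
\begin{proof}
Put $S(x)\coloneqq\e^{-(x-a)P_1^{-1}P_0}S_0$. Then $P_1S'+P_0S=0$, and $S^*P_1S$ is constant because $P_0^*=-P_0$. Let $\tilde\cH\coloneqq(S^*KS)^{-1}$ and $\tilde W\coloneqq W\diag(S(b),S(a))$. The map $u\mapsto\tilde u\coloneqq S^*u$ is unitary between the energy spaces. It satisfies $\cH u=S\tilde\cH\tilde u$ and $S^*Au=\tilde P_1(\tilde\cH\tilde u)'$, and it leaves the right-hand side of \eqref{eq:ibp} unchanged. An affine change of the variable $x$ then multiplies the generator by a positive constant.
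\end{proof}

\begin{lemma}\label{lem:res}
Assume \eqref{eq:D}. Then $\ii\R\subseteq\rho(A)$ and $\|(\ii s-A)^{-1}\|\leq CN(s)^2$ for all $s\in\R$, where $C$ depends on $\cH$ only through $\Lambda$.
\end{lemma}
\begin{proof}
Let $u\in\dom(A)$, $g\coloneqq(\ii s-A)u$ and $v\coloneqq\cH u$. By \eqref{eq:ibp} and \eqref{eq:D}, $\kappa|v(x_*)|^2\leq2\|g\|\|u\|$. Variation of constants, started at $x_*$, gives $|v(x)|\leq N(s)(|v(x_*)|+C\|g\|)$. Thus $\|u\|^2\leq CN(s)^2(\|g\|\|u\|+\|g\|^2)$, and hence $\|u\|\leq CN(s)^2\|g\|$. In particular, $\ii s-A$ is injective. It is invertible because $A$ has compact resolvent.
\end{proof}

The next observation, which is not used later, shows that \eqref{eq:D} with indefinite $P_1$ is the only case in which there is a question about guaranteed rates. Part (b) is contained in \cite{TW26}.

\begin{proposition}\label{prop:D}
\textup{(a)} If \eqref{eq:D} fails, then $A$ has an eigenvalue on $\ii\R$ for some density.

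\textup{(b)} If \eqref{eq:D} holds and $P_1$ is definite, then $(U_t)_{t\geq0}$ is exponentially stable for every density.
\end{proposition}
\begin{proof}
(a) By Lemma~\ref{lem:normal}, let $P_0=0$ and $P_1=\diag(\pm1,\dots,\pm1)$. The set $\mathcal N\coloneqq\{q\in\ker W;\langle\Sigma q,q\rangle=0\}$ is a subspace, and the form is negative definite on $\ker W/\mathcal N$. As \eqref{eq:D} fails, neither $q\mapsto q(a)$ nor $q\mapsto q(b)$ vanishes identically on $\mathcal N$. So some $q\in\mathcal N$ has $q(a)\neq0\neq q(b)$. By Witt's theorem, $q(b)=Vq(a)$ for some $V$ in the connected group $\mathcal G\coloneqq\{V;V^*P_1V=P_1\}$. For small $\eps>0$, the matrices $\e^{\ii P_1E}\e^{\ii(2\pi-\eps)P_1}$ with $E=E^*$ near $\eps1_d$ fill a neighbourhood of $1_d$ in $\mathcal G$. Hence $V$ is a finite product of matrices $\e^{\ii P_1E}$ with $E>0$. Thus $V=\Phi_1(b)$ for a piecewise constant density, and $K\Phi_1q(a)$ is an eigenvector for the eigenvalue $\ii$.

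(b) The identity $\Phi_s^*P_1\Phi_s=P_1$ shows that $N$ is bounded. Apply Lemma~\ref{lem:res} and the Gearhart--Pr\"uss theorem \cite{P84}.
\end{proof}

\section{A square function estimate}\label{sec:upper}

In this section, constants depend on $\cH$ only through $\Lambda$. We first show that the rapidly oscillating part of $K$ affects $N(s)$ only through its primitive.

\begin{proposition}\label{prop:energy}
There are $c_0,C>0$ with the following property. Let $K=K_0+G'$, where $K_0$ and $G$ are Lipschitz continuous with self-adjoint values and $\Lambda^{-1}\leq K_0\leq\Lambda$. If $|s|\|G\|_\infty\leq c_0$, then
\[
 \log N(s)\leq C\big(1+\|K_0'\|_{L_1(a,b)}+s^2\|G\|_{L_1(a,b)}\big).
\]
\end{proposition}
\begin{proof}
For self-adjoint $S,T$, the matrix $\{S,T\}\coloneqq\ii(SP_1^{-1}T-TP_1^{-1}S)$ is self-adjoint, and $\{S,S\}=0$. Put $S\coloneqq K_0-s\{K_0,G\}$. If $c_0$ is small, then $(2\Lambda)^{-1}\leq S\leq2\Lambda$. A solution $v\neq0$ of \eqref{eq:ode} satisfies
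\[
 \langle Sv,v\rangle'=\langle(S'+s\{S,K\})v,v\rangle-2\Re\langle SP_1^{-1}P_0v,v\rangle .
\]
Since $\{K_0,G'\}=\{K_0,K\}$, we have
\[
 S'+s\{S,K\}=K_0'-s\{K_0',G\}-s^2\{\{K_0,G\},K\}.
\]
Hence $|(\log\langle Sv,v\rangle)'|\leq C(1+\|K_0'\|+s^2\|G\|)$ almost everywhere, and integration gives the claim.
\end{proof}

\begin{theorem}\label{thm:upper}
Assume \eqref{eq:D}. Then, for every density,
\[
 \int_1^\infty\frac{(\log^+M_A(R))^2}{R^3}\dd R\leq C .
\]
\end{theorem}
\begin{proof}
Extend $K$ by $1_d$ to $\R$. Let $\phi\in C_c^\infty(-1,1)$ be even and non-negative with integral $1$, and put $\psi(x)\coloneqq\mathbf 1_{(0,\infty)}(x)-\int_{-\infty}^x\phi$. Write $g_h\coloneqq h^{-1}g(\cdot/h)$ and
\[
 K_0\coloneqq\phi_h*K,\qquad G\coloneqq h\,\psi_h*K .
\]
Then $G'=K-K_0$, $\|G\|_\infty\leq Ch$ and $K_0'=h^{-1}(\phi')_h*K$. Take $h=c/R$ with $c$ small. Proposition~\ref{prop:energy} applies to all $|s|\leq R$, and Lemma~\ref{lem:res} gives
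\begin{equation}\label{eq:pointwise}
 \log^+M_A(R)\leq C+CR\big(\|(\phi')_{c/R}*K\|_{L_1(a,b)}+\|\psi_{c/R}*K\|_{L_1(a,b)}\big).
\end{equation}
Both $g=\phi'$ and $g=\psi$ are odd, compactly supported and of bounded variation. Hence $g_h*K=g_h*(K-1_d)$ and $|\hat g(\xi)|\leq C\min\{|\xi|,|\xi|^{-1}\}$. By Plancherel's theorem,
\[
 \int_0^\infty\|g_h*K\|_{L_2(\R)}^2\frac{\mathrm dh}{h}\leq C\|K-1_d\|_{L_2(\R)}^2\leq C.
\]
Now square \eqref{eq:pointwise}, estimate the $L_1(a,b)$-norms by $L_2$-norms, and integrate.
\end{proof}

\section{Mirrors and cavities}\label{sec:cavity}

We turn to lower bounds for the resolvent. Put
\[
 J\coloneqq\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\Theta\coloneqq\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad L\coloneqq150.
\]
The matrix $-\ii J$ is self-adjoint with eigenvalues $\pm1$. If $P_1$ is indefinite, Lemma~\ref{lem:normal} therefore leads to the data
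\begin{equation}\label{eq:nf}
 (a,b)=(-L-2,L+2),\qquad P_0=0,\qquad P_1=\diag(-\ii J,\pm1,\dots,\pm1).
\end{equation}
We assume \eqref{eq:nf} and \eqref{eq:D} in this section.

A \textbf{mirror} is a continuous function $\cK\colon[0,1]\to\R^{2\times2}$ with symmetric values such that $\frac12\leq\cK\leq2$ and $\cK(0)=\cK(1)=1_2$. Let $Y_s$ be the fundamental solution of
\begin{equation}\label{eq:can}
 y'=sJ\cK y
\end{equation}
with $Y_s(0)=1_2$. For an interval $I\subseteq[0,1]$, put $N_I(s)\coloneqq\sup_{x,x'\in I}\|Y_s(x)Y_s(x')^{-1}\|$. For real $s$, the matrix $Y_s(x)$ is real with determinant $1$, so $\|Y_s(x)^{-1}\|=\|Y_s(x)\|$.

The \textbf{cavity} of $\cK$ is the continuous density with $K=\diag(K_2,1_{d-2})$, where
\[
 K_2(x)\coloneqq\begin{cases}\cK(x-L),&x\in[L,L+1],\\ \Theta\cK(-x-L)\Theta,&-x\in[L,L+1],\\1_2,&\text{otherwise}.\end{cases}
\]
The first two components of \eqref{eq:ode} then read $y'=sJK_2y$, and the others have constant modulus. Since $\Theta J=-J\Theta$, the function $x\mapsto\Theta y(-x)$ is a solution whenever $y$ is. Moreover, $|y|$ is constant on intervals where $K_2=1_2$. Hence $N(s)\leq N_{[0,1]}(s)^2$, and Lemma~\ref{lem:res} yields
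\begin{equation}\label{eq:cavup}
 \|(\ii s-A)^{-1}\|\leq CN_{[0,1]}(s)^4
\end{equation}
with $C$ independent of $\cK$.

In the other direction, we bound $Y_s(1)$ by the resolvent at the resonant frequencies of the cavity. These lie densely enough for a variant of the classical sampling argument for entire functions of exponential type (cf.\ \cite{DuS45}).

\begin{proposition}\label{prop:cavity}
For the cavity of a mirror $\cK$ and all $s\geq1$,
\[
 \|Y_s(1)\|\leq2\max\Big\{1,\max_{|r-s|\leq s/2}\|(\ii r-A)^{-1}\|\Big\}.
\]
\end{proposition}
\begin{proof}
Choose a unit vector $\xi\in\R^2$ with $|Y_s(1)^{-1}\xi|=\|Y_s(1)\|$. The function $g(z)\coloneqq Y_z(1)^{-1}\xi$ is entire, and $|g(z)|\leq\e^{2|z|}$. For $r\in\R$, let $y_r$ solve $y'=rJK_2y$ with $y_r(L+1)=\xi$. Then $|y_r|=|g(r)|$ on $[-L,L]$ and $|y_r|=1$ on $[L+1,L+2]$. Differentiation gives $\partial_x\langle Jy_r,\partial_ry_r\rangle=\langle K_2y_r,y_r\rangle$. As $\partial_ry_r(L+1)=0$, the polar angle of $y_r(0)$ has the $r$-derivative
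\[
 \frac{\langle Jy_r(0),\partial_ry_r(0)\rangle}{|y_r(0)|^2}=-\frac1{|y_r(0)|^2}\int_0^{L+1}\langle K_2y_r,y_r\rangle\dd x\leq-L.
\]
Thus every real number is within $\pi/(2L)$ of the set $\mathcal R\coloneqq\{r\in\R;\ \Theta y_r(0)=y_r(0)\}$.

Let $r\in\mathcal R$. Then $y_r(-x)=\Theta y_r(x)$. Let $\chi$ equal $1$ on $[-L-1,L+1]$ and decrease linearly to $0$ at $\pm(L+2)$, and put $u\coloneqq K(\chi y_r,0)$. As $\gamma u=0$, we have $u\in\dom(A)$. Moreover, $(\ii r-A)u=-\chi'P_1(y_r,0)$, so that $\|(\ii r-A)u\|_X^2=2$, whereas $\|u\|_X^2\geq2L|g(r)|^2$. Hence
\begin{equation}\label{eq:nodes}
 |g(r)|\leq\|(\ii r-A)^{-1}\|\qquad(r\in\mathcal R).
\end{equation}

Put $F(z)\coloneqq g(z)\e^{-12(z-s)^2/s}$. For $z=s(1+\vartheta)+\ii\eta$ with $\vartheta,\eta\in\R$,
\[
 \log|F(z)|\leq s(2+2|\vartheta|-12\vartheta^2)+2|\eta|+12\eta^2/s .
\]
Thus $|F|\leq\e^{17s}$ in the strip $|\eta|\leq s$, and $|F(r)|\leq1$ for real $r$ with $|r-s|\geq s/2$. Let $B\coloneqq\sup_\R|F|\geq\|Y_s(1)\|$. We may assume $B\geq1$. The three lines theorem gives $|F(z)|\leq B\e^{17|\eta|}$ in the strip. Cauchy's estimate on discs of radius $1/17$ then gives $|F'|\leq17\e B$ on $\R$. Consequently,
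\[
 B\leq\sup_{\mathcal R}|F|+\frac{17\e\pi}{2L}B\leq\sup_{\mathcal R}|F|+\frac B2 .
\]
As $|F|\leq|g|$ on $\R$, the claim follows from \eqref{eq:nodes}.
\end{proof}

\section{Characterisation of the decay rates}\label{sec:char}

We first recall how $M_A$ and $D_A$ are related. For a non-decreasing, unbounded function $M$, let $M^{-1}(t)\coloneqq\sup\{R;M(R)\leq t\}$. One says that $M$ has \textbf{positive increase} if there are $c,\alpha>0$ with $M(\lambda R)\geq c\lambda^\alpha M(R)$ for all $\lambda\geq1$ and all large $R$.

\begin{theorem}[{\cite[Theorem 1.5]{BD08}, \cite[Theorem 3.2]{RSS19}}]\label{thm:taub}
Let $A$ generate a bounded $C_0$-semigroup on a Hilbert space, and let $\ii\R\subseteq\rho(A)$.
\begin{enumerate}
\item[(a)] Put $M_{\log}(R)\coloneqq M_A(R)\big(\log(1+M_A(R))+\log(1+R)\big)$. Then $D_A(t)\leq C/M_{\log}^{-1}(t/C)$ for some $C>0$ and all large $t$.
\item[(b)] If $M\geq M_A$ is continuous, non-decreasing and of positive increase, then $D_A(t)\leq C/M^{-1}(t)$ for some $C>0$ and all large $t$.
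\end{enumerate}
\end{theorem}

The main theorem describes the functions $M_A$ that occur.

\begin{theorem}[Characterisation of resolvent growth]\label{thm:main}
Assume \eqref{eq:D} and let $P_1$ be indefinite. Let $M\colon[0,\infty)\to[1,\infty)$ be non-decreasing. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] there are a density and $C>0$ such that $M(R)\leq CM_A(CR)$ for all large $R$;
\item[(ii)] there are a continuous density and $C>0$ such that
\[
 M(R)\leq M_A(R)\leq CM(CR)\quad\text{for all large }R;
\]
\item[(iii)] $\displaystyle\int_1^\infty\frac{(\log M(R))^2}{R^3}\dd R<\infty$.
\end{enumerate}
\end{theorem}

For the semigroup, this has the following consequence. We call a non-increasing function $f\colon[1,\infty)\to(0,\infty)$ a \textbf{rate}. A rate is \textbf{doubling} if $\inf_{t\geq1}f(2t)/f(t)>0$.

\begin{theorem}[Characterisation of decay rates]\label{thm:rates}
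Assume \eqref{eq:D} and let $P_1$ be indefinite. For a rate $f$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] there are a density and $c>0$ such that $D_A(t)\geq cf(t)$ for all large $t$;
\item[(ii)] there is a continuous density such that $D_A(t)\geq f(t)$ for all large $t$;
\item[(iii)] $\displaystyle\int_1^\infty f(t)^2\,\frac{\log t}t\dd t<\infty$.
\end{enumerate}
If $f$ is doubling, they are also equivalent to:
\begin{enumerate}
\item[(iv)] there is a continuous density such that $D_A\asymp f$.
\end{enumerate}
Moreover, \eqref{eq:law} and $D_A(t)=o(1/\log t)$ hold for every density.
\end{theorem}

\begin{remark}
Both theorems hold for each fixed choice of $P_0$, $P_1$ and $W$ satisfying the hypotheses. The densities we construct are locally Lipschitz continuous outside two points. Thus continuous densities with two singular points already produce all the resolvent growth that measurable densities can produce. In general, the constructed densities have complex off-diagonal entries. Real diagonal densities are treated in Section~\ref{sec:ex}.
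\end{remark}

\section{Proof of the main result}\label{sec:proof}

We build a mirror from blocks, each of which carries finitely many frequencies. Let $Q\geq10^4$ be an even integer, to be fixed later, and put
\[
 \lambda_k\coloneqq2\pi Q^k,\qquad B_k\coloneqq\{s\in\R;\ Q^{-1/2}\lambda_k\leq|s|\leq Q^{1/2}\lambda_k\}\qquad(k\in\N).
\]
A \textbf{block} consists of a compact interval $I\subseteq[0,1]$ of length $\ell\leq1/4$, a number $\sigma\geq0$ and a finitely supported sequence $(\eps_j)_{j\in\N}$ in $[0,\infty)$. With
\[
 Z\coloneqq\sigma J+\Theta,\qquad V(\vartheta)\coloneqq\e^{\vartheta Z},\qquad\eps\coloneqq\Big(\sum_j\eps_j^2\Big)^{1/2},\qquad\nu\coloneqq(1+\sigma)\sqrt\eps,
\]
we require that
\begin{enumerate}
\item[(H1)] $\|V(\vartheta)\|\leq\e^\ell$ whenever $|\vartheta|\leq\sum_j\eps_j$;
\item[(H2)] $\ell\lambda_j\geq1$ whenever $\eps_j\neq0$;
\item[(H3)] $\eps\leq\ell$ and $\nu\leq\nu_0$.
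\end{enumerate}
Here $\nu_0\in(0,1)$ is a small absolute constant, determined by the next two proofs. On $I$, we consider \eqref{eq:can} with
\begin{equation}\label{eq:block}
 \cK\coloneqq V(\theta)^\top V(\theta),\qquad\theta(x)\coloneqq\sum_j\eps_j\sin(\lambda_jx).
\end{equation}
By (H1), $\e^{-2\ell}\leq\cK\leq\e^{2\ell}$. We put $m_j\coloneqq\eps_j\lambda_j$. In Lemma~\ref{lem:floquet} and Proposition~\ref{prop:block}, all constants are absolute. In particular, they depend neither on $Q$ nor on the block.

The first step removes all frequencies above a given band.

\begin{lemma}\label{lem:floquet}
Let $k\in\N$, $s\in B_k$, $p\coloneqq Q^{-k-1}$ and $\theta_0(x)\coloneqq\sum_{j\leq k}\eps_j\sin(\lambda_jx)$. There are a number $\omega\in[\frac12,\frac32]$, depending continuously on $s$, and continuous $p$-periodic functions $\alpha\colon\R\to\R$, $\beta\colon\R\to\C$ with $|\alpha-\sigma|+|\beta-1|\leq C\nu$ such that the following holds. An invertible, $x$-dependent, real-linear substitution $\R^2\setminus\{0\}\ni y\mapsto\zeta=\e^{r+\ii\varphi}\in\C\setminus\{0\}$ with $\big|\log|y|-r\big|\leq C\ell$ transforms \eqref{eq:can} on $I$ into
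\begin{equation}\label{eq:pruefer}
 (r+\ii\varphi)'=\theta_0'\big(\ii\alpha+\beta\,\e^{-2\ii\omega sx}\e^{-2\ii\varphi}\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\theta_1\coloneqq\theta-\theta_0$ and $\cK_1\coloneqq V(\theta_1)^\top V(\theta_1)$. Both are $p$-periodic on $\R$. Since $\det V(\vartheta)=1$, we have $JV(\vartheta)^\top=V(-\vartheta)J$. Hence $w\coloneqq V(\theta_0)y$ satisfies
\[
 w'=sJ\cK_1w+\theta_0'Zw .
\]
The derivative of $V^\top V$ is $2V^\top\Theta V$, so $\|\cK_1-1_2\|\leq4|\theta_1|$ by (H1). By orthogonality, the mean of $|\theta_1|$ over a period is at most $\eps$. Also, $|s|p\leq2\pi Q^{-1/2}<1/10$. The fundamental solution $\mathcal Y$ of $w'=sJ\cK_1w$ with $\mathcal Y(0)=1_2$ therefore satisfies
\[
 \|\mathcal Y(x)-\e^{sxJ}\|\leq C\eps|s|p\qquad(0\leq x\leq p).
\]
Both $\mathcal Y(p)$ and $\e^{spJ}$ lie within $1/4$ of $1_2$, where the logarithmic series is Lipschitz continuous. The logarithm of $\mathcal Y(p)$ is real and trace-free. Thus $\mathcal Y(p)=\e^{spJE}$, where $E$ is real symmetric, depends continuously on $s$, and satisfies $\|E-1_2\|\leq C\eps$.

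For small $\nu_0$, put $\omega\coloneqq\sqrt{\det E}\in[\frac12,\frac32]$ and $S\coloneqq(E/\omega)^{-1/2}$. Then $S^{-1}JES=\omega J$. Consequently,
\[
 F(x)\coloneqq\mathcal Y(x)S\e^{-\omega sxJ}
\]
is $p$-periodic, and $\|F^{\pm1}-1_2\|\leq C\eps$ on $[0,p]$ and hence on $\R$. Define $\zeta$ by $w=\mathcal YS\zeta=F\e^{\omega sxJ}\zeta$. Then $\big|\log|y|-\log|\zeta|\big|\leq\ell+C\eps\leq C\ell$ and
\[
 \zeta'=\theta_0'\,\e^{-\omega sxJ}F^{-1}ZF\e^{\omega sxJ}\zeta .
\]
Identify $\R^2$ with $\C$, so that $J$ is multiplication by $\ii$ and $\Theta$ is conjugation. The real trace-free matrix $F^{-1}ZF$ acts as $\xi\mapsto\ii\alpha\xi+\beta\bar\xi$ with $\alpha\in\R$ and $\beta\in\C$. It differs from $Z$ by at most $C(1+\sigma)\eps\leq C\nu$. Division by $\zeta$ gives \eqref{eq:pruefer}.
\end{proof}

The amplitudes $\eps_j$ with $j>k$ do not appear in the next estimates. This is the reason why $M$ need not be regular in Theorem~\ref{thm:main}.

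\begin{proposition}\label{prop:block}
Consider a block, and let $k\in\N$.
\begin{enumerate}
\item[(a)] For all $s\in B_k$,
\[
 \log N_I(s)\leq C\ell+\frac{C\ell}{|s|}\sum_{j\leq k}m_j\lambda_j .
\]
\item[(b)] Assume $m_k\ell\geq1$ and $m_j\leq m_k$ for all $j\leq k$. Then there is $s\in[\lambda_k/4,\lambda_k]$ such that the transfer matrix $T$ of \eqref{eq:can} across $I$ satisfies
\[
 \log\|T\|\geq m_k\ell/8-C .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Put $G\coloneqq\sum_{j\leq k}m_j$ and $\Gamma\coloneqq\sum_{j\leq k}m_j\lambda_j$. Then $|\theta_0'|\leq G$, $|\theta_0''|\leq\Gamma$ and, by \eqref{eq:pruefer}, $|\varphi'|\leq C(1+\sigma)G$. From (H2) and $m_i\leq\eps\lambda_i$ we obtain
\begin{equation}\label{eq:GG}
 G\leq\ell\Gamma,\qquad G^2\leq2\sum_{j\leq k}m_j\sum_{i\leq j}m_i\leq4\eps\Gamma .
\end{equation}
If $g$ is bounded and $p$-periodic and $0<|\xi|p\leq\pi$, then
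\begin{equation}\label{eq:osc}
 \Big|\int_{x_0}^{x_1}g(x)\e^{\ii\xi x}\dd x\Big|\leq\frac{C\|g\|_\infty}{|\xi|}\qquad(x_0<x_1).
\end{equation}
Indeed, the integrals over consecutive full periods form a geometric sequence with ratio $\e^{\ii\xi p}$, and the remaining interval is shorter than $p$. As $Q\geq10^4$, this applies to $\xi=-2\omega s$ and to all $\xi$ with $0<|\xi|\leq2\lambda_k$.

(a) By \eqref{eq:osc}, the function $\beta\e^{-2\ii\omega sx}$ has a primitive $g$ with $|g|\leq C/|s|$. We integrate $r'=\Re(g'\theta_0'\e^{-2\ii\varphi})$ by parts. For $x_0,x_1\in I$, this gives
\[
 |r(x_1)-r(x_0)|\leq\frac C{|s|}\big(G+\ell\Gamma+\ell(1+\sigma)G^2\big)\leq\frac{C\ell\Gamma}{|s|},
\]
where we used \eqref{eq:GG} and $(1+\sigma)\eps\leq1$. This proves (a).

(b) Write $m\coloneqq m_k$ and $\lambda\coloneqq\lambda_k$. By continuity of $\omega$, there is $s\in[\lambda/4,\lambda]$ with $2\omega s=\lambda$. We have $\theta_0'\e^{-\ii\lambda x}=m/2+q$. Here $q$ is a linear combination of exponentials $\e^{\ii\xi x}$ with $\lambda/2\leq|\xi|\leq2\lambda$, and its coefficients have absolute sum at most $G$. Hence
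\[
 (r+\ii\varphi)'-\frac m2\e^{-2\ii\varphi}=\ii\alpha\theta_0'+\frac m2(\beta-1)\e^{-2\ii\varphi}+q\beta\e^{-2\ii\varphi}.
\]
We integrate the three terms on the right over a subinterval of $I$ of length at most $1/m$. For the first, we use \eqref{eq:osc} and $m_j\leq\min\{m,\eps\lambda_j\}\leq\sqrt{\eps m\lambda_j}$ to get the bound
\[
 C(1+\sigma)\sum_{j\leq k}m_j\min\Big\{\frac1m,\frac1{\lambda_j}\Big\}\leq C\nu\sum_j\min\Big\{\frac{\lambda_j}m,\frac m{\lambda_j}\Big\}^{1/2}\leq C\nu .
\]
The second term contributes at most $C\nu$. For the third, note that $q\beta$ has a primitive bounded by $CG/\lambda$, by \eqref{eq:osc}. Since $G\geq m$ and $\Gamma\leq2m\lambda$, integration by parts and \eqref{eq:GG} give the bound
\[
 \frac{CG}\lambda\Big(1+\frac{(1+\sigma)G}m\Big)\leq\frac{C(1+\sigma)G^2}{\lambda m}\leq C(1+\sigma)\eps\leq C\nu .
\]
Choose $\nu_0$ so small that the three bounds add up to at most $1/16$. By subdivision, for all $x_0<x_1$ in $I$,
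\begin{equation}\label{eq:avg}
 \Big|\big[r+\ii\varphi\big]_{x_0}^{x_1}-\frac m2\int_{x_0}^{x_1}\e^{-2\ii\varphi}\dd x\Big|\leq\frac{1+m(x_1-x_0)}{16}.
\end{equation}

Take the solution with $r=\varphi=0$ at the left endpoint of $I$. We claim that $|\varphi|<\pi/6$ on $I$. Otherwise, there are $x_0<x_1$ with $|\varphi(x_0)|=\pi/12$, $|\varphi(x_1)|=\pi/6$ and $\pi/12\leq|\varphi|\leq\pi/6$ in between. The imaginary part of \eqref{eq:avg} then gives
\[
 \frac\pi{12}\leq-\frac m4(x_1-x_0)+\frac{1+m(x_1-x_0)}{16}\leq\frac1{16},
\]
which is false. Thus $\cos2\varphi\geq1/2$ on $I$. By the real part of \eqref{eq:avg}, $r$ increases across $I$ by at least $m\ell/4-(1+m\ell)/16\geq m\ell/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (ii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(iii) follows from Theorem~\ref{thm:upper}. Assume (iii). In Lemma~\ref{lem:normal} we have $M_A(R)=c^{-1}M_{\tilde A}(R/c)$, and $R\mapsto\max\{1,c\}M(cR)$ again satisfies (iii). So we may assume \eqref{eq:nf}.

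\emph{Step 1: a family of mirrors.} With a constant $h_*\geq1$ to be fixed below, put
\[
 h_k\coloneqq h_*+\log M(\lambda_{k+2}).
\]
This sequence is non-decreasing. By (iii) and the monotonicity of $M$,
\begin{equation}\label{eq:l2}
 \sum_k(h_k/\lambda_k)^2<\infty .
\end{equation}
For $n\geq2$, let $I_n\coloneqq[2^{-n},2^{1-n}]$, $\ell_n\coloneqq2^{-n}$ and $\sigma_n\coloneqq\coth\ell_n$. Given integers $k_2<k_3<\cdots$ with $k_n\geq n$ and a parameter $\tau=(\tau_k)_{k\geq k_2}$ with entries in $[0,1]$, the $n$-th block has the data $I_n$, $\sigma_n$ and
\[
 \eps_j\coloneqq\frac{32\,\tau_jh_j}{\ell_n\lambda_j}\quad(k_n\leq j<k_{n+1}),\qquad\eps_j\coloneqq0\quad\text{otherwise}.
\]
To check (H1), note that $Z=JE_\sigma$ with $E_\sigma=\left(\begin{smallmatrix}\sigma&-1\\-1&\sigma\end{smallmatrix}\right)$. Hence $V(\vartheta)$ preserves the quadratic form of $E_\sigma$, whose eigenvalues are $\sigma\pm1$. Therefore
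\[
 \|V(\vartheta)\|^2\leq\frac{\sigma_n+1}{\sigma_n-1}=\e^{2\ell_n}\quad\text{for all }\vartheta\in\R.
\]
Condition (H2) follows from $k_n\geq n$. By \eqref{eq:l2}, we can choose the $k_n$ so large that (H3) holds for all $n$ and all $\tau$.

Define $\cK_\tau$ by \eqref{eq:block} on each $I_n$ and by $1_2$ on $\{0\}\cup[\frac12,1]$. Since $Q$ is even and $k_n\geq n$, the function $\theta$ of the $n$-th block vanishes at both endpoints of $I_n$. Also, $\|\cK_\tau-1_2\|\leq C\ell_n$ on $I_n$. Hence $\cK_\tau$ is a mirror. Each block depends on finitely many $\tau_k$, so $\tau\mapsto\cK_\tau$ is continuous from the product topology to the supremum norm. Let $A_\tau$ be the generator for the cavity of $\cK_\tau$, and put
\[
 \mu_k(\tau)\coloneqq\log\max_{s\in B_k}\|(\ii s-A_\tau)^{-1}\|\qquad(k\geq k_2).
\]
Each $\mu_k$ is continuous. Indeed, let $\mathcal D\coloneqq P_1\partial$ on $\{v\in H^1(a,b)^d;(v(b),v(a))\in\ker W\}$. The norm of $(\ii s-A)^{-1}$ on $X$ equals that of $K^{1/2}(\ii sK-\mathcal D)^{-1}K^{1/2}$ on $L_2(a,b)^d$, and the latter is jointly continuous in $s$ and in $K\in L_\infty$.

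\emph{Step 2: the extreme values of $\tau_k$.} We show that, for suitable $Q$ and $h_*$,
\begin{equation}\label{eq:faces}
 \tau_k=0\ \Longrightarrow\ \mu_k(\tau)\leq h_k,\qquad\qquad\tau_k=1\ \Longrightarrow\ \mu_k(\tau)\geq h_k .
\end{equation}
Let $s\in B_k$. We add the estimates of Proposition~\ref{prop:block}(a) over all blocks with $\eps_k=0$. These are all blocks if $\tau_k=0$, and all but one otherwise. We obtain
\begin{equation}\label{eq:others}
 \sum_{n\colon\eps_k=0}\log N_{I_n}(s)\leq C+\frac C{|s|}\sum_{j<k}h_j\lambda_j\leq C_1\big(1+Q^{-1/2}h_k\big)
\end{equation}
with an absolute constant $C_1$. Now fix $Q\geq64C_1^2$.

If $\tau_k=0$, then \eqref{eq:cavup} and \eqref{eq:others} give $\mu_k(\tau)\leq C+4C_1+h_k/2$.

If $\tau_k=1$, let $k_n\leq k<k_{n+1}$. In the $n$-th block, $m_k\ell_n=32h_k\geq1$, and $m_j\leq m_k$ for $j\leq k$ because $h_j\leq h_k$. Take $s\in[\lambda_k/4,\lambda_k]$ from Proposition~\ref{prop:block}(b). The other blocks are controlled by \eqref{eq:others}, so
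\[
 \log\|Y_s(1)\|\geq4h_k-C-C_1-h_k/8 .
\]
The constants in these two estimates do not depend on $h_*$ or on the $k_n$. We can therefore fix $h_*$, before choosing the $k_n$, so large that the first bound is at most $h_k$ and the second is at least $h_k+1$. Since $[s/2,3s/2]\subseteq B_k$, Proposition~\ref{prop:cavity} gives $\mu_k(\tau)\geq h_k$ in the second case. This proves \eqref{eq:faces}.

\emph{Step 3: choice of $\tau$.} The map
\[
 \tau\mapsto\Big(\min\big\{1,\max\{0,\tau_k+h_k-\mu_k(\tau)\}\big\}\Big)_{k\geq k_2}
\]
is a continuous self-map of the Hilbert cube. By the Schauder--Tychonoff theorem, it has a fixed point $\tau$. There, $\mu_k(\tau)>h_k$ would force $\tau_k=0$, and $\mu_k(\tau)<h_k$ would force $\tau_k=1$. Both contradict \eqref{eq:faces}. Thus $A\coloneqq A_\tau$ satisfies
\[
 \max_{s\in B_k}\|(\ii s-A)^{-1}\|=\e^{h_*}M(\lambda_{k+2})\qquad(k\geq k_2).
\]
For positive $R\in B_k$ with $k>k_2$, we conclude that
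\[
 M(R)\leq M(\lambda_{k+1})\leq M_A(R)\leq C+\e^{h_*}M(\lambda_{k+2})\leq CM(Q^3R).\qedhere
\]
\end{proof}

To pass to the time domain, we need the following elementary fact; cf.\ \cite[Proposition 1.3]{BD08}.

\begin{lemma}\label{lem:converse}
Let $\ii\R\subseteq\rho(A)$, $R\geq1$ and $D_A(t)\leq1/(2R)$. Then $M_A(R)\leq2t+1$.
\end{lemma}
\begin{proof}
Let $|s|\leq R$, $u\in\dom(A)$ and $g\coloneqq(\ii s-A)u$. Then $u=\e^{-\ii st}U_tu+\int_0^t\e^{-\ii sr}U_rg\dd r$ and $\|U_tu\|\leq D_A(t)\|Au\|\leq\frac12(\|u\|+\|g\|)$. Hence $\|u\|\leq(2t+1)\|g\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
For a non-increasing $f\colon[1,\infty)\to[0,\infty)$ tending to $0$, put
\[
 f^\sharp(R)\coloneqq\sup\big(\{1\}\cup\{t\geq1;\ Rf(t)>1\}\big)\qquad(R\geq0).
\]
This function is non-decreasing and equals $1$ near $R=0$. By Tonelli's theorem,
\begin{equation}\label{eq:tonelli}
 \int_1^\infty f(t)^2\frac{\log t}t\dd t=\int_0^\infty\frac{(\log f^\sharp(R))^2}{R^3}\dd R,\qquad
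 \int_1^\infty\frac{f(t)}t\dd t=\int_0^\infty\frac{\log f^\sharp(R)}{R^2}\dd R .
\end{equation}

For any density, $D_A$ is non-increasing, and Theorem~\ref{thm:taub}(a) gives $D_A^\sharp(R)\leq C+CM_{\log}(CR)$. Hence
\[
 \log D_A^\sharp(R)\leq C+2\log^+M_A(CR)+\log(1+R).
\]
Now Theorem~\ref{thm:upper} and \eqref{eq:tonelli} prove \eqref{eq:law}, and with it (i)$\Rightarrow$(iii). The part of the integral \eqref{eq:law} over $[\sqrt t,t]$ is at least $\frac38D_A(t)^2(\log t)^2$, so $D_A(t)=o(1/\log t)$. Clearly, each of (ii) and (iv) implies (i).

Assume (iii). Then $f$ tends to $0$. By \eqref{eq:tonelli}, Theorem~\ref{thm:main}(ii) provides a continuous density for $M(R)\coloneqq4f^\sharp(2R)$. Suppose that $D_A(t)<f(t)$, and choose $R$ with $D_A(t)<1/(2R)<f(t)$. If $t$ is large, then so is $R$. Lemma~\ref{lem:converse} gives
\[
 M_A(R)\leq3t\leq3f^\sharp(2R)<M(R),
\]
a contradiction. This proves (ii). Note that only the lower bound for $M_A$ was used.

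Finally, let $f(2t)\geq cf(t)$ for all $t$, with $0<c<1$. Then $f^\sharp(R/c)\geq2f^\sharp(R)$ for large $R$. For a large constant $C_2$, the function $\tilde M(R)\coloneqq C_2\int_1^2f^\sharp(C_2Rr)\dd r$ is therefore a continuous, non-decreasing majorant of $M_A$ of positive increase. For $t\geq C_2$ and $R\coloneqq1/(2C_2f(t/C_2))$, we have $f^\sharp(2C_2R)\leq t/C_2$ and hence $\tilde M(R)\leq t$. Theorem~\ref{thm:taub}(b) gives $D_A(t)\leq Cf(t/C_2)\leq Cf(t)$ for large $t$. This proves (iv).
\end{proof}

\section{Examples}\label{sec:ex}

We now consider the vibrating string $\varrho\,\partial_t^2w=\partial_x(T\partial_xw)$ with mass density $\varrho$ and tension $T$. For $u=(\varrho\,\partial_tw,\partial_xw)$, it has the data
\[
 d=2,\qquad P_0=0,\qquad P_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\cH=\diag(1/\varrho,T).
\]
Throughout this section, $W$ is any boundary matrix satisfying \eqref{eq:D}. One choice is a fixed end together with a dashpot: $\partial_tw(a)=0$ and $(T\partial_xw)(b)=-\kappa_0\partial_tw(b)$ with $\kappa_0>0$. Another is the model problem of \cite[Section 7]{KW26}.

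\begin{theorem}\label{thm:string}
Let $M\colon[0,\infty)\to[1,\infty)$ be non-decreasing and let $f$ be a rate.
\begin{enumerate}
\item[(a)] If $\int_1^\infty(\log M(R))^2R^{-3}\dd R<\infty$, then there is a continuous $\varrho$, uniformly as close to $1$ as we wish, such that the string with $T=1$ satisfies $M_A(R)\geq M(R)$ for all large $R$. If $\int_1^\infty f(t)^2t^{-1}\log t\dd t<\infty$, then there is such a string with $D_A(t)\geq f(t)$ for all large $t$.
\item[(b)] If $\int_1^\infty R^{-2}\log M(R)\dd R<\infty$, then Theorem~\textup{\ref{thm:main}(ii)} holds for a string with continuous $\varrho$ and $T$. If $f$ is doubling and $\int_1^\infty f(t)t^{-1}\dd t<\infty$, then $D_A\asymp f$ for such a string.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:law} is optimal within the class of strings. We do not know whether the two-sided statement (b) extends to all $M$ admitted in (a). Example~\ref{ex:crit} gives two-sided bounds in a scale of borderline cases.

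\subsection{A mass density defined by feedback}

For diagonal densities, there is no rotation to keep a lacunary sum bounded. We use a stopping rule instead, and we choose each oscillation according to the current phase of the solution. Feedback through the phase is familiar from the theory of Schr\"odinger operators; see, e.g., \cite{R00}. For $r>0$ and $y\in\R^2$, put $E_r(y)\coloneqq ry_1^2+y_2^2$.

\begin{lemma}\label{lem:cell}
There are $c_1,C>0$ and a finite set $\mathcal F$ of real functions $\chi\in C_c^1(0,1)$ with $\int_0^1\chi=0$ and $\|\chi'\|_\infty\leq1$ such that, for all $r\in[\frac34,\frac54]$ and $\xi\in\R^2\setminus\{0\}$, some $\chi_{r,\xi}\in\mathcal F$ has the following property. Let $0\leq\eps\leq1$, $e_1\in C[0,1]$ and $e_2\in C^1[0,1]$ with $\|e_1\|_\infty+\|e_2\|_\infty\leq\eta$, and assume that
\[
 \varrho=r+\eps\chi_{r,\xi}+e_1+e_2'
\]
takes values in $[\frac12,2]$. Then the solution of $y'=J\diag(\varrho,1)y$ with $y(0)=\xi$ satisfies
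\[
 \log E_r(y(1))-\log E_r(\xi)\geq c_1\eps-C(\eps^2+\eta).
\]
\end{lemma}
\begin{proof}
By homogeneity, let $|\xi|=1$. Let $z$ be the solution for the constant density $r$, and let $g(y)\coloneqq2y_1y_2/E_r(y)$. Then $g(z(x))=r^{-1/2}\sin(2\sqrt r\,x+\vartheta)$ for some $\vartheta\in\R$. This function is not constant, so $\int_0^1\chi\,g(z)>0$ for some $\chi\in C_c^1(0,1)$ with mean zero and $\|\chi'\|_\infty\leq1$. The integral is continuous in $(r,\xi)$. By compactness, we obtain $\mathcal F$, $c_1$ and $\chi=\chi_{r,\xi}\in\mathcal F$ with $\int_0^1\chi\,g(z)\geq c_1$.

On $[0,1]$, we have $C^{-1}\leq|y|,|z|\leq C$ and $|y'|\leq C$. Variation of constants, with an integration by parts in the term containing $e_2'$, gives $\|y-z\|_\infty\leq C(\eps+\eta)$. Moreover, $(\log E_r(y))'=(\varrho-r)g(y)$. Integrating by parts once more, we find
\[
 \int_0^1(\varrho-r)g(y)\geq\eps\int_0^1\chi\,g(y)-C\eta\geq c_1\eps-C(\eps^2+\eta).\qedhere
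\]
\end{proof}

For an integer $Q\geq2$, a \textbf{cell of level $k$} is an interval $[x_0,x_0+Q^{-k}]\subseteq[0,1]$ with $x_0\in Q^{-k}\Z$.

\begin{proposition}\label{prop:feedback}
Let $\alpha\in(0,1)$. There are an integer $Q\geq2$, $c>0$ and $\eps_*\in(0,\frac1{40}]$ with the following property. Let $k_0\in\N$, and let $(\eps_k)_{k\geq k_0}$ be positive with
\[
 \eps_j\leq Q^{\alpha|j-k|}\eps_k\quad(j,k\geq k_0),\qquad\eps\coloneqq\Big(\sum_k\eps_k^2\Big)^{1/2}\leq\eps_* .
\]
Then there is a uniformly convergent series $\varrho=1+\sum_{k\geq k_0}d_k$ on $[0,1]$ such that:
\begin{enumerate}
\item[(i)] on each cell $[x_0,x_0+Q^{-k}]$ of level $k$, either $d_k=0$ or $d_k(x)=\eps_k\chi(Q^k(x-x_0))$ for some $\chi\in\mathcal F$;
\item[(ii)] the partial sums $\varrho_k\coloneqq1+\sum_{j<k}d_j$ satisfy $\|\varrho_k-1\|_\infty\leq10\eps$;
\item[(iii)] the mirror $\cK=\diag(\varrho,1)$ satisfies $\log\|Y_{Q^k}(1)\|\geq c\,\eps_kQ^k$ for all $k\geq k_0$.
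\end{enumerate}
\end{proposition}
\begin{proof}
Put $\delta\coloneqq\sum_{i\geq1}Q^{-(1-\alpha)i}$. This tends to $0$ as $Q\to\infty$, and we assume $\delta\leq1/2$. Any functions $d_k$ as in (i) satisfy $|d_k|\leq\eps_k/2$ and
\begin{equation}\label{eq:scales}
 \sum_{j<k}\|d_j'\|_\infty\leq\delta\eps_kQ^k,\qquad\sum_{j>k}\Big|\int_0^xd_j\Big|\leq\delta\eps_kQ^{-k}\quad(x\in[0,1]).
\end{equation}
Let $a_n\coloneqq2^{-n}\eps$ and choose $k_0<k_1<\cdots$ with $\sum_{k\geq k_n}\eps_k^2\leq a_n^2$. For $k_n\leq k<k_{n+1}$, put $g_k\coloneqq\sum_{k_n\leq j<k}d_j$. A cell of level $k$ with left endpoint $x_0$ is called \emph{active} if $|g_k(x_0)|\leq4a_n$. We shall put $d_k=0$ on all other cells. By \eqref{eq:scales}, $g_k$ varies by at most $\delta\eps_k\leq a_n/2$ on a cell of level $k$. Induction on $k$ therefore gives
\begin{equation}\label{eq:stop}
 |g_k+d_k|\leq5a_n\qquad(k_n\leq k<k_{n+1}).
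\end{equation}
This implies (ii), and it bounds the tails of the series uniformly.

\emph{Finitely many levels.} Fix $k_*\geq k_0$ and let $d_k=0$ for $k>k_*$. For $k\leq k_*$, let $y_k$ solve $y'=Q^kJ\diag(\varrho,1)y$ with $y_k(0)=(1,0)$. We pass through the points $x_0\in Q^{-k_*}\Z\cap[0,1)$ from left to right. When we reach $x_0$, all $d_k$, and hence $\varrho$ and all $y_k$, are known on $[0,x_0]$, and \eqref{eq:stop} holds there. On each active cell of level $k\leq k_*$ starting at $x_0$, we define $d_k$ as in (i) with
\[
 \chi=\chi_{r,\xi},\qquad r=\varrho_k(x_0),\qquad\xi=y_k(x_0).
\]

Most cells are active. Indeed, $d_k$ has mean zero on each cell of level $k$, and so
\[
 \|g_k+d_k\|_{L_2}^2\leq\|g_k\|_{L_2}^2+\delta\eps_k^2+\eps_k^2/4\leq\|g_k\|_{L_2}^2+\eps_k^2 .
\]
Thus $\|g_k\|_{L_2}\leq a_n$ for $k_n\leq k<k_{n+1}$. On an inactive cell, $|g_k|\geq3a_n$. Hence at most one ninth of the cells of level $k$ are inactive.

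Rescale a cell of level $k\leq k_*$ to $[0,1]$. We apply Lemma~\ref{lem:cell} with amplitude $\eps_k$ if the cell is active and with amplitude $0$ otherwise. We take $r=\varrho_k(x_0)$, and $e_1$, $e_2$ are the rescalings of $\varrho_k-r$ and of $Q^k\sum_{j>k}\int_0^xd_j$. By \eqref{eq:scales}, we may take $\eta=2\delta\eps_k$. From one cell to the next, $r$ changes by at most $\delta\eps_k$, which changes $\log E_r(y_k)$ by at most $2\delta\eps_k$. We sum over the $Q^k$ cells and use $\varrho_k(0)=\varrho_k(1)=1$ to get
\[
 2\log|y_k(1)|\geq\eps_kQ^k\big(\tfrac89c_1-C(\eps_*+\delta)\big)\geq\tfrac12c_1\eps_kQ^k ,
\]
provided $Q$ is large and $\eps_*$ is small. So (iii) holds for $k\leq k_*$, with $c=c_1/4$.

\emph{The limit.} For each $k$, there are only finitely many functions $d_k$ as in (i). Along a subsequence $k_*\to\infty$, every $d_k$ is therefore eventually independent of $k_*$. By \eqref{eq:stop}, the corresponding functions $\varrho$ converge uniformly to the sum of a uniformly convergent series satisfying (i) and (ii). Estimate (iii) passes to the limit for each fixed $k$.
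\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:string}]
Lemma~\ref{lem:normal} with $S_0=\diag(1,\ii)$ leads to \eqref{eq:nf}, and it changes a diagonal density only by the affine change of variable. The cavity of a diagonal mirror is diagonal. The statements about $f$ follow from those about $M$ by \eqref{eq:tonelli} and the last two paragraphs of the proof of Theorem~\ref{thm:rates}.

(a) Take $Q$ and $c$ from Proposition~\ref{prop:feedback} for $\alpha=1/2$, and put
\[
 b_k\coloneqq\frac{1+\log M(2Q^{k+1})}{cQ^k},\qquad\eps_k\coloneqq\sum_{j\geq1}Q^{-|j-k|/2}b_j\geq b_k .
\]
The sequence $(b_k)_k$ is square-summable by hypothesis, and so is $(\eps_k)_k$ by Young's inequality. Also, $\eps_j\leq Q^{|j-k|/2}\eps_k$. For large $k_0$, Proposition~\ref{prop:feedback} gives a mirror with $\|\varrho-1\|_\infty$ as small as we wish and $\|Y_{Q^k}(1)\|\geq\e M(2Q^{k+1})$. By Proposition~\ref{prop:cavity}, its cavity satisfies $M_A(2Q^k)\geq M(2Q^{k+1})$ for $k\geq k_0$. Hence $M_A(R)\geq M(R)$ for $R\geq2Q^{k_0}$.

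(b) In the proof of Theorem~\ref{thm:main}, take $\sigma_n=0$ for all $n$. Then $V(\vartheta)=\diag(\e^\vartheta,\e^{-\vartheta})$, and $\cK_\tau$ is diagonal. The value of $\sigma_n$ was used only to verify (H1), which now reads $\sum_j\eps_j\leq\ell_n$. The hypothesis gives $\sum_kh_k/\lambda_k<\infty$, so this can be arranged together with (H3) when the $k_n$ are chosen.
\end{proof}

\subsection{Some explicit rates}

For the cavity of the mirror in Proposition~\ref{prop:feedback}, we have
\begin{equation}\label{eq:two}
 \log M_A(Q^k)\leq C(1+\eps_kQ^k),\qquad\log^+M_A(2Q^k)\geq c\,\eps_kQ^k-1
\end{equation}
for all large $k$. The second bound is Proposition~\ref{prop:cavity}. For the first, apply Proposition~\ref{prop:energy} on $[0,1]$ with $K_0=\diag(\varrho_k,1)$ and $G=\diag(\sum_{j\geq k}\int_0^xd_j,0)$. By \eqref{eq:scales}, $\|K_0'\|_\infty\leq\eps_kQ^k$ and $\|G\|_\infty\leq2\eps_kQ^{-k}$. As $\eps_k\to0$, the proposition covers all $|s|\leq Q^k$ for large $k$, and \eqref{eq:cavup} gives the claim.

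\begin{example}[The borderline]\label{ex:crit}
Let $f$ be a rate with $f(t)=(\log t)^{-1}(\log\log t)^{-\beta}$ for large $t$. If $\beta\leq1/2$, then by \eqref{eq:law} no port-Hamiltonian system satisfying \eqref{eq:D} has $D_A(t)\geq cf(t)$ for all large $t$. If $\beta>1/2$, take $\alpha=1/2$, $\eps_k=k^{-\beta}$ and $k_0$ large in Proposition~\ref{prop:feedback}. Then \eqref{eq:two} gives $\log M_A(R)\asymp R(\log R)^{-\beta}$. By Theorem~\ref{thm:taub}(a) and Lemma~\ref{lem:converse}, this string with continuous mass density and unit tension has $D_A\asymp f$.
\end{example}

\begin{example}[H\"older densities]
Let $\alpha\in(0,1)$. For any system satisfying \eqref{eq:D} with $\cH\in C^\alpha$, the two norms in \eqref{eq:pointwise} are $O(R^{-\alpha})$. Hence $\log^+M_A(R)=O(R^{1-\alpha})$, which is the exponent known from \cite{CDS79}, and
\[
 D_A(t)=O\big((\log t)^{-1/(1-\alpha)}\big).
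\]
This rate is attained at all large times. Take $\eps_k=Q^{-\alpha k}$ and $k_0$ large in Proposition~\ref{prop:feedback}. The bound $|d_k(x)-d_k(x')|\leq\eps_k\min\{1,Q^k|x-x'|\}$ shows that $\varrho\in C^\alpha$. By \eqref{eq:two}, $\log M_A(R)\asymp R^{1-\alpha}$, and so $D_A(t)\asymp(\log t)^{-1/(1-\alpha)}$ as in Example~\ref{ex:crit}.
\end{example}

\begin{example}[Polynomial and nearly exponential decay]
By Theorem~\ref{thm:string}(b), for every $\beta>0$ there is a string with continuous coefficients and $D_A(t)\asymp t^{-\beta}$. The same theorem gives strings whose resolvent is unbounded on $\ii\R$ but grows as slowly as we wish. For $M(R)=\log\log(R+16)$, the semigroup is not exponentially stable, although $D_A(t)\leq C\e^{-ct/\log t}$ for large $t$ by Theorem~\ref{thm:taub}(a).
\end{example}

\begin{remark}
When $N$ is bounded, \cite{ASVW26} shows that $M_A(R)$ is comparable to $\max_{|s|\leq R}\|T_s^{-1}\|$, where $T_s\coloneqq W\left(\begin{smallmatrix}\Phi_s(b)\\1_d\end{smallmatrix}\right)$. In the model problem of \cite[Section 7]{KW26}, one has $\|T_s^{-1}\|\leq1$ for every density. All the rates above nevertheless occur in that problem. Without the bound on $N$, the norms $\|T_s^{-1}\|$ therefore do not determine the decay rate.
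\end{remark}

\end{document}
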